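\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathcal I}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{exa}[theo]{Example}

\title[A short proof of the $k$-secant lemma]
{A short proof of the $k$-secant lemma\\ and of the general projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth complex quasi-projective variety of
codimension $c$. Gruson and Peskine proved that the lines through a general
point, marked with points $p_1,\dots,p_r$ such that the divisor $\sum k_ip_i$
lies in $X$, form a smooth scheme of dimension $N-1+r-c\sum k_i$. We prove this
theorem by differentiating one Euclidean division. When the general point is put
at infinity, the image of the differential of the equations is stable under
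multiplication by the coordinate of the line. It is therefore a submodule of the
target, and it contains a system of generators. We deduce the general projection
theorem, with a corrected description of the singular loci.
\end{abstract}

\maketitle

\section{Introduction}

Seen from a general point of $\PP^3(\CC)$, a smooth space curve shows no cusp,
no tacnode and no triple point. This is the classical $3$-secant lemma. For
varieties of any dimension, the size of the locus swept out by multisecant lines
was bounded by Z.~Ran (\cite{R1}), then by R.~Beheshti and D.~Eisenbud
(\cite{BE1}). The full generalization is due to L.~Gruson and C.~Peskine
(\cite{GP}). The purpose of this note is to give a short proof of it.

We work over $\CC$, points are closed points, and the empty scheme counts as
smooth of every dimension. Throughout, $\lambda=(k_1,\dots,k_r)$ is a sequence
of positive integers with sum $k$. Its distinct terms are $l_1,\dots,l_s$, and
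$l_j$ occurs $m_j$ times.

Let $X\subset\PP^N$ be projective and let $\beta\notin X$. The projection from
$\beta$ maps $X$ to the space $\PP^{N-1}$ of lines through $\beta$, and its
fiber over a line $L$ is the divisor $L\cap X$ of $L$. Let
$X_\lambda\subset\PP^{N-1}$ be the closed set, with its reduced structure, of
lines $L$ such that $L\cap X$ contains a divisor $\sum k_ip_i$. The points $p_i$
need not be distinct. When all $k_i$ equal $1$, we write $X_k$ for $X_\lambda$.

\begin{theo}[General Projection Theorem]\label{genproj}
Let $X\subset\PP^N$ be a smooth projective variety of codimension $c\geq1$, and
let $\beta$ be general.

1) $X_\lambda$ has pure dimension $N-1+r-kc$.

2) Assume that $c\geq2$, or that $c=1$ and $k=\deg X$. A line $L\in X_\lambda$
is a smooth point of $X_\lambda$ if and only if there is exactly one
decomposition into effective divisors
$$L\cap X=l_1D_1+\dots+l_sD_s+R,\qquad \deg D_j=m_j,$$
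and in this decomposition $D_1,\dots,D_s,R$ are pairwise disjoint. In
particular, for $c\geq2$ we have $\operatorname{Sing}X_k=X_{k+1}$.

3) $X_\lambda$ has a smooth normalization.
\end{theo}

\begin{rems}\label{rems}
1) If $X$ is a hypersurface of degree $d$, then $X_\lambda$ is empty for $k>d$,
and for $k\leq d$ it does not change when $d-k$ terms equal to $1$ are appended
to $\lambda$. So the assumption in 2) excludes none of the loci $X_\lambda$.

2) In \cite[Theorem 1.1]{GP} (we refer to the arXiv version), the second
assertion is the formula $\operatorname{Sing}X_\lambda=X_{(\lambda,1)}$ for
every $\lambda$. This holds for the loci $X_k$ when $c\geq2$. For other
$\lambda$ both inclusions can fail, as we show in Section~\ref{examples}.
\end{rems}

Theorem \ref{genproj} comes from a statement on Hilbert schemes. Let $G$ be the
Grassmannian of lines in $\PP^N$ and $\II\subset G\times\PP^N$ the universal
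line. For $X\subset\PP^N$ quasi-projective, the aligned Hilbert scheme
$H_\lambda(X)$ parametrizes a line $L$ together with effective divisors
$D_1,\dots,D_s$ of degrees $m_1,\dots,m_s$ on $L$, such that $\sum l_jD_j$ is a
subscheme of $X$.

\begin{theo}[Aligned Hilbert Scheme Theorem, \cite{GP}]\label{hilbsch}
Let $X\subset\PP^N$ be a smooth quasi-projective variety of codimension $c$.
Over a general point of $\PP^N$, the projection
$H_\lambda(X)\times_G\II\to\PP^N$ has a smooth fiber of pure dimension
$N-1+r-kc$.
\end{theo}

The case $r=1$ goes back to J.~Mather (\cite{M}). The main theorem of \cite{GP}
is the following stronger form, in which the points are numbered. The aligned
ordered Hilbert scheme $OH_\lambda(X)$ parametrizes a line $L$ together with
points $p_1,\dots,p_r\in L$, distinct or not, such that $\sum k_ip_i$ is a
subscheme of $X$.

\begin{theo}[Aligned Ordered Hilbert Scheme Theorem, \cite{GP}]\label{ohilbsch}
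Let $X\subset\PP^N$ be a smooth quasi-projective variety of codimension $c$.
There is a dense open set $U\subset\PP^N$ over which all fibers of the
projection
$$\theta:OH_\lambda(X)\times_G\II\longrightarrow\PP^N$$
are smooth of pure dimension $N-1+r-kc$. Moreover, $OH_\lambda(X)$ is smooth of
dimension $2N-2+r-kc$ at each point whose line meets $U$.
\end{theo}

Gruson and Peskine argue by induction on $k$. They reduce to distinct points
$p_i$, adapt the equations of $X$ to the line, and compare explicit systems of
cotangent vectors, whose shape depends on whether the multiplicity of $L\cap X$
at $p_i$ exceeds $k_i$. Ran (\cite{R2}) gave a second proof, which extends to
rational curves in other ambient varieties. He replaces the induction by generic
smoothness. He then studies deformations of curvilinear schemes and of nested
pairs of them, constructs secant and contact sheaves on $L$, treating excess
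intersection separately, and shows that the obstruction groups vanish.

The proof below borrows two ideas. The first is to apply generic smoothness to a
family of secants before knowing that it is smooth, as in
\cite[Lemma 1.4]{R2}. The second is that a space of first order deformations
which is stable under multiplication by linear functions is a module. It
originates in Mather's work on modular submanifolds (\cite{M}), and Beheshti and
Eisenbud use it in sheaf-theoretic form (\cite[Proposition 3.1]{BE1},
\cite[Lemma 3.2 and Theorem 5.2]{BE2}).

Our contribution is to apply these ideas directly to the Jacobian matrix of the
equations of $OH_\lambda(X)$, with the general point at infinity. The whole
local analysis then reduces to the two identities of
Lemma~\ref{differential},~2). These hold whether or not the $p_i$ coincide, and
whether or not $L\cap X$ is larger than $\sum k_ip_i$. We therefore need no
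induction, no case distinction, no normal form, no cohomology and no obstruction
theory. No result of the papers just quoted is used.

In Section \ref{local} we write the equations and differentiate them.
Section~\ref{main} completes the proof of Theorem~\ref{ohilbsch}. The other two
theorems are deduced in Section~\ref{consequences}, and Section~\ref{examples}
contains the examples. If $c=0$, then $X$ is open in $\PP^N$ and Theorems
\ref{hilbsch} and \ref{ohilbsch} are obvious, so we assume $c\geq1$ from now on.

\section{Local equations of the Aligned Ordered Hilbert Scheme}\label{local}

Let $\II^r=\II\times_G\dots\times_G\II$ be the variety of all
$(L,p_1,\dots,p_r)$ with $p_i\in L$. The divisors $\sum k_ip_i$ form a scheme
$Z$, finite and flat of degree $k$ over $\II^r$. By definition, $OH_\lambda(X)$
is the locally closed subscheme of $\II^r$ through which a morphism $T\to\II^r$
factors exactly when $Z_T\to\PP^N$ factors through $X$. Its local equations are
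thus obtained by expanding the equations of $X$ in a basis of $\mathcal O_Z$.
The fiber $\theta^{-1}(\beta)$ is the scheme-theoretic inverse image in
$OH_\lambda(X)$ of the variety $\PP^{N-1}\subset G$ of lines through $\beta$.

Fix a point $\xi=(L,p_1,\dots,p_r)$ of $OH_\lambda(X)$ and a point
$\beta\in L\setminus X$. Take as hyperplane at infinity one which meets $L$ only
at $\beta$. Choose affine coordinates $(x,z)=(x_1,\dots,x_{N-1},z)$ in which $L$
is the axis $x=0$, and write $p_i=(0,a_i)$. The lines near $L$ are
$$x=uz+v,\qquad u,v\in\CC^{N-1},$$
and \emph{the lines through $\beta$ are defined by $u=0$}. If $z_i$ is the
$z$-coordinate of the $i$-th marked point, then $(u,v,z_1,\dots,z_r)$ is a chart
of $\II^r$, in which $\xi=(0,0,a_1,\dots,a_r)$.

Since $X$ is smooth, there is a column $g=(g_1,\dots,g_c)$ of polynomials in
$(x,z)$ which generate the ideal of $X$ near all the $p_i$: take $c$ general
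linear combinations of generators of the ideal of the closure of $X$ in the
affine space. The Jacobian matrix of $g$ has rank $c$ at each $p_i$. Euclidean
division in the variable $z$ gives
\begin{equation}\label{division}
g(uz+v,z)=Q\cdot\prod_{i=1}^r(z-z_i)^{k_i}+F,\qquad \deg_zF<k,
\end{equation}
where $Q$ and $F$ are columns of polynomials in $u,v,z_1,\dots,z_r,z$. The $kc$
coefficients of $F$ with respect to $z$ are the equations of $OH_\lambda(X)$
near $\xi$. (They are the equations used in \cite{GP}.)

Put
$$P=\prod_{i=1}^r(z-a_i)^{k_i},\qquad A=\CC[z]/(P).$$
We identify the vector space of polynomials of degree $<k$ with $A$, and view
$F$ as a map from the chart to the vector space $A^c$ of dimension $kc$. As
$F(\xi)=0$, we have $g(0,z)=Ph$, where $h\in\CC[z]^c$ is the value of $Q$ at
$\xi$. Define a matrix $M$ of size $c\times(N-1)$ over $A$, and vectors
$e_1,\dots,e_r\in A^c$, by
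$$M=\frac{\partial g}{\partial x}(0,z)\bmod P,\qquad
e_i=k_i\,\frac{P}{z-a_i}\,h\bmod P.$$

\begin{lem}\label{differential}
1) The differential of $F$ at $\xi$ is
$$dF(\dot u,\dot v,\dot z_1,\dots,\dot z_r)
=zM\dot u+M\dot v+\sum_i\dot z_ie_i.$$

2) In $A^c$ we have
$$ze_i=a_ie_i,\qquad\sum_ie_i=\frac{\partial g}{\partial z}(0,z).$$

3) The columns of $M$ and the $e_i$ generate the $A$-module $A^c$.
\end{lem}

\begin{proof}
1) Differentiate \eqref{division} at $\xi$ with respect to $u$, $v$ and the
$z_i$. The product has differential $-\sum k_i\dot z_iP/(z-a_i)$, and the term
$P\,dQ$ vanishes in $A^c$.

2) We have $(z-a_i)e_i=k_iPh\equiv0$ and $\sum e_i=P'h\equiv(Ph)'$ modulo $P$.

3) By 2), the submodule they generate contains all the columns of the Jacobian
matrix of $g$. This matrix has rank $c$ modulo each maximal ideal $(z-a_i)$ of
$A$, so its columns generate $A^c$ by Nakayama's lemma.
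\end{proof}

\section{Proof of Theorem \ref{ohilbsch}}\label{main}

We use generic smoothness in the following standard form
(\cite[III, Proposition 10.6]{H}), in which the source may be singular or
nonreduced.

\begin{lem}\label{sard}
Let $Y$ be a scheme of finite type over $\CC$ and $f:Y\to\PP^N$ a morphism.
There is a dense open set $U\subset\PP^N$ such that the map of Zariski tangent
spaces $T_yY\to T_{f(y)}\PP^N$ is surjective for every $y\in f^{-1}(U)$.
\end{lem}

\begin{proof}
Partition $Y_{\rm red}$ into finitely many smooth locally closed subvarieties
$S$. Generic smoothness gives a dense open set $U$ over which each $f|_S$ is a
submersion (possibly with empty source). Now use $T_yS\subset T_yY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ohilbsch}]
Let $U$ be given by Lemma \ref{sard} for $\theta$, and shrink it so that it
misses $X$. Take $\beta\in U$ and any point $(\xi,\beta)$ of
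$\theta^{-1}(\beta)$. We use the notation of Section~\ref{local}.

Near $(L,\beta)$, the variety $\II$ has coordinates $(u,v,t)$, where $t=1/z$.
In the coordinates $(x/z,1/z)$ centered at $\beta$, its projection to $\PP^N$ is
$(u,v,t)\mapsto(u+tv,t)$. Hence the tangent space to $OH_\lambda(X)\times_G\II$
at $(\xi,\beta)$ is $\ker(dF)\times\CC$, and
$$d\theta(\dot u,\dot v,\dot z_1,\dots,\dot z_r,\dot t\,)=(\dot u,\dot t\,).$$
Since $d\theta$ is surjective, for every $\dot u\in\CC^{N-1}$ there are $\dot v$
and $\dot z_1,\dots,\dot z_r$ such that
\begin{equation}\label{stable}
zM\dot u+M\dot v+\sum_i\dot z_ie_i=0.
\end{equation}

Let $W\subset A^c$ be the image under $dF$ of the subspace $\dot u=0$, that is
$$W=M\,\CC^{N-1}+\CC e_1+\dots+\CC e_r.$$
By \eqref{stable} we have $zM\,\CC^{N-1}\subset W$, and $ze_i=a_ie_i\in W$.
Thus $zW\subset W$, so \emph{$W$ is an $A$-submodule of $A^c$}. It contains the
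generators of Lemma~\ref{differential},~3). Therefore $W=A^c$.

This says that the restriction of $F$ to the space $u=0$, of dimension $N-1+r$,
is a submersion at $\xi$. Near $\xi$ its zero scheme is $\theta^{-1}(\beta)$,
which is therefore smooth of dimension $N-1+r-kc$ at that point. A fortiori $F$
is a submersion at $\xi$, so $OH_\lambda(X)$ is smooth of dimension $2N-2+r-kc$
at $\xi$.
\end{proof}

\section{Proofs of Theorems \ref{hilbsch} and \ref{genproj}}
\label{consequences}

\begin{proof}[Proof of Theorem \ref{hilbsch}]
As in \cite{GP}, we forget the order. The scheme $H_\lambda(X)$ is defined by
the condition $\sum l_jD_j\subset X$ inside the fiber product $S$ over $G$ of
the relative symmetric powers $\operatorname{Sym}^{m_j}(\II/G)$. The morphism
$\II^r\to S$ given by $D_j=\sum_{k_i=l_j}p_i$ is finite, flat and surjective,
since locally over $G$ it is a product of maps
$(\PP^1)^m\to\operatorname{Sym}^m\PP^1=\PP^m$. The inverse image of
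$H_\lambda(X)$ is $OH_\lambda(X)$. By base change, the induced morphism between
the fibers over $\beta\in U$ is finite, flat and surjective.

If a local homomorphism of noetherian local rings is flat and its target is
regular, then so is its source (\cite[Theorem 23.7]{Mat}). Finite flat morphisms
also preserve local dimensions, and we conclude by Theorem~\ref{ohilbsch}.
\end{proof}

The same argument shows that $H_\lambda(X)$ is smooth of dimension $2N-2+r-kc$
at each point whose line meets $U$.

Now let $X$ be projective and $\beta$ general. Let $H$ be the fiber of
Theorem~\ref{hilbsch} over $\beta$, and let $\nu:H\to X_\lambda$ be the map
which forgets the divisors. It is proper and surjective, and the points of
$\nu^{-1}(L)$ are the decompositions $L\cap X=\sum l_jD_j+R$. These are finite
in number, so $\nu$ is finite.

\begin{lem}\label{fiber}
A decomposition is a reduced point of the scheme $\nu^{-1}(L)$ if and only if
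$D_1,\dots,D_s,R$ are pairwise disjoint.
\end{lem}

\begin{proof}
Identify effective divisors on $L\setminus\{\beta\}$ with monic polynomials in
$z$. The scheme $\nu^{-1}(L)$ is defined by the condition that
$P=\prod D_j^{l_j}$ divide the equation of $L\cap X$. At the given point the
quotient is $R$. Differentiating the Euclidean division as before, we see that
the tangent vectors are the $(\dot D_j)$, with $\deg\dot D_j<m_j$, such that $P$
divides $R\dot P$. Equivalently,
$$R\sum_jl_j\frac{\dot D_j}{D_j}\ \text{ is a polynomial.}$$
If $D_1,\dots,D_s,R$ are pairwise coprime, this forces $D_j$ to divide
$\dot D_j$, so all $\dot D_j$ vanish. If $D_j$ and $R$ have a common root $a$,
then $\dot D_j=D_j/(z-a)$ gives a nonzero solution. If $D_i$ and $D_j$ have a
common root $a$, with $i\neq j$, so does $\dot D_i=l_jD_i/(z-a)$,
$\dot D_j=-l_iD_j/(z-a)$. In both solutions the other components are zero.
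\end{proof}

\begin{proof}[Proof of Theorem \ref{genproj}]
Put $\delta=N-1+r-kc$. The scheme $H$ is smooth of pure dimension $\delta$, and
$\nu$ is finite and surjective. This proves 1).

By Remark \ref{rems}, 1), we may now assume that $c\geq2$, or that $c=1$ and
$k=\deg X$. Observe that $\nu$ is an isomorphism over a neighborhood of $L$ if
and only if $\nu^{-1}(L)$ is a single reduced point. Indeed, in that case $\nu$
is a closed immersion over a neighborhood of $L$ by Nakayama's lemma, and it is
surjective onto a reduced scheme.

Let $B\subset X_\lambda$ be the union of $X_{(\lambda,1)}$ and of the loci
$X_\mu$, where $\mu$ is obtained by replacing two terms of $\lambda$ by their
sum. By 1), each $X_\mu$ has dimension $\delta-1$. The locus $X_{(\lambda,1)}$
has dimension $\delta+1-c<\delta$ if $c\geq2$, and it is empty if $c=1$. Hence
$B$ and $\nu^{-1}(B)$ are nowhere dense in $X_\lambda$ and $H$.

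For $L\in X_\lambda\setminus B$ we have $L\cap X=\sum k_ip_i$ with distinct
points $p_i$. There is then only one decomposition: $R=0$, and $D_j$ is the sum
of the points of multiplicity $l_j$. By Lemma~\ref{fiber}, $\nu$ is an
isomorphism over $X_\lambda\setminus B$. Being finite and birational with smooth
source, $\nu$ is the normalization of $X_\lambda$. This proves 3).

As the normalization is smooth, $X_\lambda$ is smooth at $L$ if and only if
$\nu$ is an isomorphism over a neighborhood of $L$. The criterion in 2) now
follows from Lemma~\ref{fiber}.

Finally let all $k_i$ equal $1$, so that a decomposition reads $L\cap X=D+R$
with $\deg D=k$. If $L\notin X_{k+1}$, then $R=0$ and the criterion is
satisfied. If $L\in X_{k+1}$, then $R\neq0$. Either $D$ meets $R$, or exchanging
a point of $D$ with a point of $R$ gives a second decomposition. Thus
$\operatorname{Sing}X_k=X_{k+1}$.
\end{proof}

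\section{Examples}\label{examples}

The two examples below justify Remark \ref{rems}, 2). Let $X\subset\PP^N$ be a
smooth complete intersection of two cubics and let $\beta$ be general. One cubic
of the pencil passes through $\beta$, and the others do not. After completing
the cube, we have homogeneous coordinates $(y_0:\dots:y_{N-1}:w)$ in which
$\beta=(0:\dots:0:1)$ and $X$ is defined by
$$f_1w^2+f_2w+f_3=0,\qquad w^3+q_2w+q_3=0,$$
where $f_i$ and $q_i$ are forms of degree $i$ in $y$. A common zero
$y\in\PP^{N-1}$ of $f_1,f_2,f_3$ is a line $L$ through $\beta$ on which $X$ cuts
out the divisor $w^3+q_2(y)w+q_3(y)=0$, of degree exactly $3$.

\begin{exa}
Take $N=5$. The four forms $f_1,f_2,f_3,4q_2^3+27q_3^2$ have a common zero
$L\in\PP^4$, and $L\cap X=2p+q$. We have $p\neq q$, because $X_{(3)}$ is empty
by Theorem~\ref{genproj},~1). For $\lambda=(2)$ the only decomposition is
$D_1=p$, $R=q$. So \emph{$L$ belongs to $X_{(2,1)}$ and is a smooth point of
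$X_{(2)}$}.
\end{exa}

\begin{exa}
Take $N=6$. The five forms $f_1,f_2,f_3,q_2,q_3$ have a common zero
$L\in\PP^5$, and $L\cap X=3p$. For $\lambda=(2,1)$ the only decomposition has
$D_1=D_2=p$. So \emph{$L$ is a singular point of $X_{(2,1)}$ and does not belong
to $X_{(2,1,1)}$}. No other scheme structure on $X_{(2,1)}$ can make $L$ a
smooth point, since smooth schemes are reduced.

This singularity comes from the cusp of the discriminant of a cubic, which Ran
points out in \cite[\S2.3]{R2}. It also explains why a point of $H_\lambda(X)$
must record the divisors $D_j$, and not only the subscheme $\sum l_jD_j$.
\end{exa}

\end{document}
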